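\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\QHO}{\mathrm{QHO}}
\newcommand{\an}{\mathbf{a}}
\newcommand{\ad}{\mathbf{a}^{\dagger}}
\newcommand{\hX}{\widehat{X}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Pic}{Pic}

\title{Finite Covers of Curves as Zariski Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
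\maketitle

\section{Introduction and Background}

This paper determines which finite covers of an algebraic curve are Zariski geometries, when the extra structure on the cover is given by one-dimensional relations. The starting point is $\QHO_N$, the $N$-fold cover of the projective line that Solanki, Sustretov and Zilber \cite{SSZ} attached to the quantum harmonic oscillator. Their main theorem asserts that $\QHO_N$ is a complete Zariski geometry and that it is not interpretable in an algebraically closed field. We strengthen the second assertion: \emph{for every $N$, the structure $\QHO_N$ is not interpretable in any one-dimensional Zariski geometry} (Theorem~\ref{thm:qho}). The first assertion is therefore false, and no change of topology, removal of finitely many points or addition of relations can restore it. The obstacle is the dimension theorem (presmoothness). To our knowledge this has not been noticed before.

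In its place we prove a criterion, valid in every characteristic. \emph{A finite cover generated by one-dimensional relations is interpretable in a Zariski geometry if and only if the places of its field lift coherently to the cover. In that case it is itself a complete Zariski geometry, after finitely many points are changed} (Theorem~\ref{thm:main}). Every ample Zariski geometry is, up to finitely many points, an expansion of one of the geometries so obtained, with the same one-dimensional definable sets.

The criterion can be computed. Suppose that a ladder operator acts along a correspondence $\alpha,\beta\colon Y\to C$ without generic cycles, and that its matrix coefficients are the $N$-th roots of a function $f$. The associated cover of $C$ is a Zariski geometry exactly when
\[
\dv f\equiv\alpha^*D-\beta^*D \pmod N
\]
for some divisor $D$, away from a finite invariant set (Theorem~\ref{thm:ladder}). For the oscillator, $D$ would have to contain half of the integers. It is asked in \cite{SSZ} which noncommutative algebras the construction applies to, and we obtain the answer for generalized Weyl algebras over $\F[x]$ with an automorphism of infinite order. The Weyl algebra fails, while the quantum plane gives a complete non-classical Zariski geometry. We also find a Zariski geometry that covers the projective line, in characteristic $0$, with exactly one branch point.

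Hrushovski and Zilber \cite{HZ} showed that an ample Zariski geometry is a finite cover of the projective line, and built non-classical examples from finite extensions of groups acting on a curve; see also \cite{Zlim,Zq}. Our construction adapts theirs, with the curve replaced by the set of places of an algebraically closed field of transcendence degree one. Our converse rests on their classification theorem and on their principle of preservation of number, of which Lemma~\ref{lem:count} is a form. Solanki \cite{Sol} extended the construction of \cite{SSZ} to equivariant algebras. He and Sustretov \cite{Sus1,Sus2} gave Galois-theoretic criteria for such structures to be definable in an algebraically closed field. The last part of Theorem~\ref{thm:ladder} is the Kummer argument of \cite{SSZ} and of those works, and we claim no novelty for it. Castle and Hasson \cite{CH} study very ampleness in arbitrary strongly minimal sets.

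Section 2 introduces the structures. Section 3 defines systems of places and decides when a ladder cover has one. Section 4 shows that they are necessary for interpretability in a Zariski geometry, and Section 5 builds a geometry from any such system. One might hope that every ample Zariski geometry arises in this way. The paper ends with a counterexample in characteristic $0$. For covers with essentially higher-dimensional relations we prove only that our condition is necessary.

\section{Finite covers and the structures $\QHO_N$}

Let $\F$ be an algebraically closed field. Curves are smooth, projective and irreducible unless we say otherwise, and are identified with their $\F$-points. Definability always allows parameters. A field in a structure is \emph{pure} if all definable subsets of its powers are constructible.

\begin{definition}
A \emph{finite cover} of a curve $C$ is a structure $M=(\F,X,\pi,\dots)$ in which $\F$ is pure, $X$ is strongly minimal and $\pi\colon X\to C$ has finite fibres $X_a$. It is \emph{generated by curves} if, up to interdefinability, its language consists of the field operations, $\pi$, and relations of Morley rank at most one.
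\end{definition}

Fix a saturated elementary extension $M^*$, with field $\F^*$, and an algebraically closed field $\Omega\subset\F^*$ of transcendence degree one over $\F$. Put $M_\Omega=\Omega\cup\pi^{-1}(C(\Omega))$. Elements outside $M$ are called \emph{nonconstant}. The set $M_\Omega$ is the algebraic closure of $M$ and any one of its nonconstant elements.

Let $G$ be the group of elementary permutations of $M_\Omega$ fixing $M$. Tuples from $M_\Omega$ with the same type over $M$ are $G$-conjugate. By purity there is an exact sequence
\[
1\to A\to G\to\Aut(\Omega/\F)\to1 ,
\]
and the orbits of $A$ are finite. The group $G$ is transitive on the nonconstant points of $Y(\Omega)$ for any curve $Y$, and on the set $E$ of nonconstant points of the sort $X$ in $M_\Omega$. A \emph{function field} is a finitely generated extension $K\ne\F$ of $\F$ inside $\Omega$. Its pointwise stabilizer $G_K$ is profinite.

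Now let $N$ be a positive integer invertible in $\F$. Let $Y$ be a curve, possibly disconnected, and let $\alpha,\beta\colon Y\to C$ be finite morphisms. They define a graph with vertex set $C(\Omega)$, in which each $\eta\in Y(\Omega)$ is an edge from $\alpha\eta$ to $\beta\eta$. We assume that \emph{the nonconstant part of this graph is a forest}, with no loops or multiple edges, and call its components \emph{trees}. This holds if $Y=C$, $\alpha$ is the identity and $\beta$ is an endomorphism of infinite order. It also holds for the graphs of a basis of a free group of automorphisms of $C$.

\begin{definition}
Let $f$ be a rational function on $Y$, nonzero on each component. A \emph{ladder cover of weight $f$} is a map $\pi\colon L\to C$ with a simply transitive action of $\mu_N$ on each fibre and, for all but finitely many $y\in Y$, a pairing $L_{\alpha y}\times L_{\beta y}\to\F^\times$ such that
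\[
\langle e,e'\rangle_y^N=f(y),\qquad
\langle\zeta e,\zeta'e'\rangle_y=\zeta\zeta'^{-1}\langle e,e'\rangle_y
\quad(\zeta,\zeta'\in\mu_N).
\]
The language consists of the field operations, $\pi$, the action and the relation $\langle e,e'\rangle_y=b$.
\end{definition}

\begin{lemma}\label{lem:ladder}
A ladder cover is a finite cover generated by curves. Its group $A$ is the product of one copy of $\mu_N$ for each tree, acting on all the fibres over that tree.
\end{lemma}

\begin{proof}
The nonconstant graph over $\F^*$ is again a forest, since each component lies in a copy of $\Omega$. Let $\gamma\in\Aut(\F^*/\F)$. The requirement $\langle\gamma e,\gamma e'\rangle_{\gamma\eta}=\gamma\langle e,e'\rangle_\eta$ determines an equivariant lift of $\gamma$ at either end of an edge from the lift at the other end. So $\gamma$ lifts to an automorphism over $M$, and the lift can be chosen freely at one vertex of each tree. Hence $\F$ is pure, $L$ has a unique nonalgebraic type over $M$, and $A$ is as stated. The same argument applies to each elementary extension of $M$, so $L$ is strongly minimal. The action and the pairing are one-dimensional relations.
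\end{proof}

The structure $\QHO_N$ of \cite[Section 2]{SSZ} is defined in characteristic $0$. It is a cover $L\to\PP^1$ with a simply transitive action of $\mu_N$ on the fibres. Its points are basis vectors of lines, and its relations $\mathbf A^\dagger(e,e',b)$ and $\mathbf A(e',e,b)$ say that $\ad e=be'$ and $\an e'=be$, for linear operators $\ad$ and $\an$. For $x\in\F$ and $e\in L_x$ there are $e'\in L_{x+1}$ and $b$ for which both hold and $b^2=x$. Define $\langle e,e'\rangle_x$, for $x\neq 0,\infty$, by $\ad e=\langle e,e'\rangle_x\,e'$.

For even $N$ this makes $\QHO_N$ a ladder cover with
\[
Y=C=\PP^1,\qquad\alpha(x)=x,\qquad\beta(x)=x+1,\qquad f=x^{N/2}.
\]
For odd $N$, the element $\langle e,e'\rangle_x^N/x^{(N-1)/2}$ depends only on $x$ and is a square root of $x$. So in that case the field is not pure.

\section{Systems of places}

A \emph{place} will mean a place $v\colon\Omega\to\F\cup\{\infty\}$ that is the identity on $\F$. It induces a map $Y(\Omega)\to Y$ for every curve $Y$, and $v(\eta)$ is the \emph{centre} of $v$ on $\F(\eta)$. Places with the same centre on a function field $K$ are conjugate under $\Aut(\Omega/K)$.

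Let $M$ be a finite cover and let $U\subseteq C$ be cofinite. A \emph{lift of $v$ over $U$} is a pair $p=(v,s)$, where $s$ is a family of bijections $X_\xi\to X_{v(\xi)}$, one for each nonconstant $\xi\in C(\Omega)$ with $v(\xi)\in U$. We write $p$ for both $v$ and $s$, and let it fix $M$. The group $G$ acts on lifts by $(gp)(gw)=p(w)$. A statement holds for \emph{almost all} $p$ if it holds whenever the centre of $p$ on a function field $K$ avoids some finite set. This does not depend on $K$.

\begin{definition}
A \emph{system of places} on $M$ is a set $\cP$ of lifts, over a fixed cofinite $U$, such that:
\begin{enumerate}
\item[(P1)] $\cP$ is $G$-invariant;
\item[(P2)] the lifts in $\cP$ of any given place form exactly one $A$-orbit;
\item[(P3)] if a tuple $w$ from $M_\Omega$ lies in an $M$-definable set $W$, then $p(w)$ is defined and lies in $W$ for almost all $p\in\cP$.
\end{enumerate}
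\end{definition}

By (P1) and (P2), $G_K$ is transitive on the members of $\cP$ with a given centre on $K$.

\begin{proposition}\label{prop:div}
A ladder cover of weight $f$ has a system of places if and only if there are a finite set $S\subset C$ with $\alpha^{-1}S=\beta^{-1}S$ and a divisor $D$ on $C$ such that
\begin{equation}\label{eq:div}
\dv f\equiv\alpha^*D-\beta^*D\pmod N\quad\text{outside }\alpha^{-1}S .
\end{equation}
One can then take $U=C\setminus(S\cup\supp D)$.
\end{proposition}

\begin{proof}
\emph{Necessity.} Let $\cP$ be a system over $U$. Let $S$ consist of the points of $C$ whose component in the constant graph misses $U$. Then $S$ is finite and $\alpha^{-1}S=\beta^{-1}S$.

Take $a\notin S$, a lift $p\in\cP$ of $v$, and a nonconstant $\xi$ with $v(\xi)=a$. By conjugacy of places, every constant path from $a$ is the image under $v$ of a path from $\xi$. So the tree of $\xi$ contains some $\xi'$ with $v(\xi')\in U$. An element of $A$ that fixes $p$ is trivial on $L_{\xi'}$, because $p$ is injective there. By Lemma~\ref{lem:ladder} it is trivial on $L_\xi$.

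By (P2), the stabilizer of $(p,\xi)$ in $G$ maps onto the inertia group $I$ of $v$ over $\F(\xi)$. We have just seen that the kernel is trivial on $L_\xi$. Thus $I$ acts on $L_\xi$ through a continuous character $I\to\mu_N$. Such a character is the Kummer character $\gamma\mapsto\gamma(r)/r$ of an $N$-th root $r$ of some $\varphi(\xi)$, $\varphi\in\F(C)^\times$, and it determines and is determined by $\ord_a\varphi$ modulo $N$. Call this residue $D(a)$. It is independent of the choices, since $G$ is transitive on the pairs $(p,\xi)$ with centre $a$. For $a\in U$ it is zero, because $p$ is injective on $L_\xi$. So $D$ is represented by a divisor.

Let $\eta$ be a nonconstant edge with centre $y\notin\alpha^{-1}S$, and let $e\in L_{\alpha\eta}$, $e'\in L_{\beta\eta}$. An element of $G$ fixing $p$ and $\eta$ multiplies $\langle e,e'\rangle_\eta$ by the quotient of the scalars by which it multiplies $e$ and $e'$. Since $\langle e,e'\rangle_\eta$ is an $N$-th root of $f(\eta)$, this is \eqref{eq:div} at $y$.

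\emph{Sufficiency.} Let $U=C\setminus(S\cup\supp D)$. For $a\notin S$ choose $\varphi_a\in\F(C)^\times$ of order $D(a)$ at $a$, with $\varphi_a=1$ for $a\in U$. For $y\notin\alpha^{-1}S$, use \eqref{eq:div} to write
\[
f\cdot\frac{\varphi_{\beta y}\circ\beta}{\varphi_{\alpha y}\circ\alpha}=\lambda_y^N u_y ,
\]
where $u_y$ is a unit at $y$. Take $\lambda_y=1$ and $u_y=f$ for all but finitely many $y$. After defining or redefining the pairing at finitely many $y$, we may suppose that its values are the $N$-th roots of $u_y(y)$ for every $y\notin\alpha^{-1}S$.

Fix a place $v$. A \emph{frame} over $v$ assigns a point $\theta(e,r)\in L_a$ to each $e\in L_\xi$ and each $N$-th root $r$ of $\varphi_a(\xi)$, whenever $\xi$ is nonconstant and $a=v(\xi)\notin S$. We require $\theta(\zeta e,\zeta'r)=\zeta\zeta'^{-1}\theta(e,r)$ and, for each nonconstant edge $\eta$ with centre $y\notin\alpha^{-1}S$,
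\[
\langle\theta(e,r),\theta(e',r')\rangle_y
=v\!\left(\frac{\langle e,e'\rangle_\eta\;r'}{\lambda_y(\eta)\;r}\right).
\]
Both sides are $N$-th roots of $u_y(y)$, and they transform alike under $\mu_N$. So the equation determines $\theta$ at either end of an edge from its values at the other end. The vertices concerned form a union of trees. Hence frames over $v$ exist and form one $A$-orbit, and $G$ permutes the frames. The maps $s(e)=\theta(e,1)$, taken where $v(\xi)\in U$, therefore satisfy (P1) and (P2).

For (P3) we may enlarge $w$ and assume it has no constant entries. So suppose that $w$ lists the vertices and edges of finitely many finite connected subgraphs of distinct trees, the fibres over these vertices, the values of the pairings along these edges, and some further elements of $\Omega$. Let $W_0$ be the definable set which says that the field entries lie on their locus over $\F$, and that the instances of $\pi$, the action and the pairing true in $w$ hold. Then $p(w)\in W_0$ for almost all $p$.

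A nonalgebraic point of $W_0$ can be moved by an automorphism over $M$ to one with the same field entries as $w$. It then differs from $w$ by one scalar on each of the subgraphs, so it is conjugate to $w$ by Lemma~\ref{lem:ladder}. Thus any definable $W$ containing $w$ contains all but finitely many points of $W_0$, and $p(w)$ avoids these points for almost all $p$.
\end{proof}

\section{Non-definability of $\QHO_N$ in a Zariski geometry}

We use the definition of \cite{HZ}.

\begin{definition}
A \emph{Zariski geometry} is an infinite set $Z$ with Noetherian topologies on its powers such that:
\begin{enumerate}
\item[(Z0)] diagonals are closed, and maps whose coordinates are projections or constants are continuous;
\item[(Z1)] the projection of an irreducible closed set contains a nonempty open subset of its closure;
\item[(Z2)] $Z$ is irreducible, and for closed $W\subseteq Z^n\times Z$ the fibres $W(a)\ne Z$ have bounded finite size;
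\item[(Z3)] if $W\subseteq Z^n$ is closed and irreducible, every component of $W\cap\{x_i=x_j\}$ has Krull dimension at least $\dim W-1$.
\end{enumerate}
It is \emph{complete} if projections of closed sets are closed.
\end{definition}

By \cite{HZ}, $Z$ is strongly minimal and its definable sets are the constructible ones. Morley rank is dimension, and products of irreducible closed sets are irreducible. If $Z$ interprets an infinite field then it is not locally modular, that is, it is \emph{ample}.

\begin{theorem}[{\cite[Theorem B]{HZ}, \cite[Theorem 2]{HZ0}}]\label{thm:HZ}
Let $Z$ be an ample Zariski geometry. There are an algebraically closed field $k$ and a surjection $h\colon Z\to\PP^1(k)$ that takes constructible sets to constructible sets. Off a finite set, $h$ induces a closed continuous map on each Cartesian power.
\end{theorem}

Thus $k$ is interpretable and pure in $Z$, and $(k,Z,h)$ is a finite cover. The following consequence is standard. It uses weak elimination of imaginaries in $Z$ \cite[Lemma 1.6]{Pil}, and Poizat's theorem that an infinite field definable in an algebraically closed field is definably isomorphic to it \cite[Theorem 4.15]{Poi}.

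\begin{lemma}\label{lem:field}
An infinite field $\F$ interpretable in $Z$ is definably isomorphic to $k$. In particular it is pure.
\end{lemma}

\begin{proof}
Each imaginary element is interalgebraic with a tuple from $Z$, hence with a tuple from $k$. By coding finite sets in $k$ and by compactness, there is a definable map $\psi\colon\F\to k^m$ with finite fibres. Let $\rho$ be the rank of $\F$, and take $2\rho+1$ independent generic pairs $(c_i,c_i')\in\F^2$. For any $a\ne a'$, one of these pairs is independent from $(a,a')$. Then $c_ia+c_i'$ and $c_ia'+c_i'$ are independent generics, so $\psi$ separates them. Hence $a\mapsto(\psi(c_ia+c'_i))_i$ is injective, and parameters with this property exist in $Z$ too. So $\F$ is definably isomorphic to a field definable in $k$, and Poizat's theorem applies.
\end{proof}

Choose a cofinite $U_0\subseteq k$ and put $Z_0=h^{-1}U_0$, so that the maps $Z_0^n\to U_0^n$ are closed and continuous, all fibres over $U_0$ have the same size $d$, and the closed set $R=\{(z,z')\in Z_0^2:hz=hz'\}$ has no isolated points. For irreducible closed $T\subseteq Z_0^n$, the set $T\cap\{hz_i=hz_j\}$ is homeomorphic to the intersection of $T\times R$ with two diagonals. So (Z3) gives:
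\begin{equation}\label{eq:drop}
\text{each component of }T\cap\{hz_i=hz_j\}\text{ has dimension}\ge\dim T-1 .
\end{equation}

\begin{lemma}\label{lem:count}
Let $V\subseteq U_0^n$ be an irreducible closed set of dimension one, and let $y\in V$ be a smooth point at which some coordinate $t\colon V\to U_0$ is \'etale. Each point of $h^{-1}(y)$ lies on exactly one infinite component of $h^{-1}V$. Each such component has as many points over $y$ as over a general point of $V$.
\end{lemma}

\begin{proof}
Let $W$ be an infinite component. It has dimension one, and $h(W)=V$ because $h$ is closed. Let $z\in h^{-1}(y)$ and choose $z'\in W$ over $y$. By \eqref{eq:drop}, a component through $(z',z)$ of
\[
\{(u',u)\in W\times Z_0^n:hu'=hu\}
\]
has dimension at least one. Its second projection is infinite and irreducible, so $z$ lies on an infinite component of $h^{-1}V$.

Suppose that $W$ has $m$ points over a general point, but has distinct points $z_0,\dots,z_m$ over $y$. By \eqref{eq:drop}, a component $T$ through $(z_0,\dots,z_m)$ of
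\[
\{(u_0,\dots,u_m)\in W^{m+1}:t(hu_0)=\dots=t(hu_m)\}
\]
is infinite. Since $t$ is \'etale at $y$, the fibre power of $V$ over $t$ coincides with the diagonal near $(y,\dots,y)$. So the irreducible set $h(T)$ lies in the diagonal. The $u_i$ are distinct on a nonempty open subset of $T$. Hence $W$ has more than $m$ points over infinitely many points of $V$, a contradiction.

The numbers $m$, taken over all infinite components, add up to $d^n=|h^{-1}(y)|$. Both assertions follow.
\end{proof}

\begin{proposition}\label{prop:Z}
The finite cover $(k,Z,h)$ has a system of places.
\end{proposition}

\begin{proof}
Let $\cP$ consist of the lifts $(v,s)$ over $U_0$ for which $s$ is a \emph{specialization}, meaning that $w\in W$ implies $s(w)\in W$ for every closed $W\subseteq Z_0^n$ and every tuple $w$ from the domain of $s$. Then (P1) is clear. For (P3), replace each nonconstant field entry of $w$ by a point of $Z$ above it and absorb the constant entries into $W$. The smallest closed set containing $w$ is then one-dimensional and lies in $W$ up to finitely many points, which gives (P3).

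For (P2) fix $v$. Call a finite list $\xi$ of distinct nonconstant elements with $v(\xi_i)\in U_0$ \emph{good} if its locus and the point $y=v(\xi)$ satisfy the hypothesis of Lemma~\ref{lem:count}. Every such list extends to a good one. Indeed, add a uniformizer of $k(\xi)$ at $v$ and generators for a small affine neighbourhood of the centre, translated by constants so that their values lie in $U_0$.

Let $\xi$ be good, let $w$ list all points over the $\xi_i$, and let $W$ be the smallest closed set containing $w$. It is an infinite component of $h^{-1}V$, where $V$ is the locus of $\xi$ with each coordinate repeated $d$ times. We also write $y$ for the corresponding point of $V$. The group $G_{k(\xi)}$ acts on the entries of $w$ through a finite permutation group $\Gamma$. The set $W$ is $\Gamma$-invariant and its generic fibre is $\Gamma w$. So $|W(y)|=|\Gamma|$ by Lemma~\ref{lem:count}.

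Suppose that $z\in W(y)$ has $z_i=z_j$, for two entries of $w$ in the same fibre. Lemma~\ref{lem:count}, applied with coordinate $j$ omitted, puts $z$ on an infinite component of $h^{-1}V$ inside $\{x_i=x_j\}$. This component is not $W$, contrary to the same lemma. Hence $\Gamma$ acts freely on $W(y)$, and so transitively. The points of $W(y)$ are exactly the specializations over $v$ of the entries of $w$. We have shown that these exist, are bijective on fibres, and form one $G_{k(\xi)}$-orbit.

An inverse limit of nonempty finite sets is nonempty, so $v$ has a lift in $\cP$. Given two lifts $s,s'$, the elements $g\in G_{k(\xi)}$ with $s'=s\circ g$ on the fibres over $\xi$ form a nonempty compact set. These sets decrease as $\xi$ grows, so some $g$ lies in all of them. It fixes every element whose value lies in $U_0$, and these elements generate $\Omega$. Thus $g\in A$.
\end{proof}

\begin{proposition}\label{prop:nec}
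A finite cover interpretable in a Zariski geometry has a system of places.
\end{proposition}

\begin{proof}
Let $M$ be interpreted in $Z$ and identify $\F$ with $k$ by Lemma~\ref{lem:field}. Let $G'$, $A'$ and $\cP'$ be the groups and the system of places of $Z$. The group $G'$ acts on $M_\Omega$, which gives a map $G'\to G$ over $\Aut(\Omega/\F)$.

Fix a nonconstant $\xi\in C(\Omega)$, with stabilizer $H$ in $G'$. By weak elimination of imaginaries there are a tuple $z$ from $Z_\Omega$ and definable functions $\tau_e$ with $e=\tau_e(z)$ for all $e\in X_\xi$. For $g\in H$ we have $\tau_e(gz)=\tau_{ge}(z)$, and only finitely many equations occur here. By (P3) there is a cofinite $U\subseteq C$ such that, for $p\in\cP'$ with $p(\xi)\in U$, the map $e\mapsto\tau_e(p(z))$ is a bijection $X_\xi\to X_{p(\xi)}$ and
\[
\tau_e(p(gz))=\tau_{ge}(p(z))\qquad(g\in H,\ e\in X_\xi).
\]
For $p\in\cP'$, $e\in X_\xi$ and $g\in G'$ with $p(g\xi)\in U$, put $p(ge)=\tau_e(p(gz))$. The displayed equations make this well defined. It gives a lift over $U$ for $M$, depending $G'$-equivariantly on $p$. Since $ge=\tau_e(gz)$, property (P3) passes from $Z$ to these lifts.

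Let $\cP$ be the set of their $A$-translates. It satisfies (P3) because $A$-orbits are finite, and (P2) because $A'$ maps into $A$. It satisfies (P1) because $G$ is the product of the normal subgroup $A$ and the image of $G'$.
\end{proof}

\begin{theorem}\label{thm:qho}
For every $N\ge1$, the structure $\QHO_N$ is not interpretable in any Zariski geometry.
\end{theorem}

\begin{proof}
For odd $N$ the field is not pure, and Lemma~\ref{lem:field} applies. For even $N$, Propositions~\ref{prop:nec} and~\ref{prop:div} would give $S$ and $D$ satisfying \eqref{eq:div}. A finite set invariant under $x\mapsto x+1$ lies in $\{\infty\}$. So $\ord_n x^{N/2}\equiv D(n)-D(n+1)$ for all $n\in\Z$. Summing over $n$ gives $N/2\equiv0\pmod N$, which is false.
\end{proof}

\begin{remark}
For the topology of \cite{SSZ} and even $N$, the failure can be seen directly. Consider the closed set of triples $(e,e',b)$ with $\ad e=be'$ and $b^2=\pi(e)$, and let $W$ be its infinite component. Over each $b\ne0$, the set $W$ is a single orbit of the diagonal action of $\mu_N$. Completeness would give it a point $w=(e,e',0)$. Multiplying the fibres over the positive integers by $-1$ is an automorphism of $\QHO_N$, so $w'=(e,-e',0)$ also lies in $W$. The pair $(w,w')$ is on none of the graphs of the elements of $\mu_N$. It is therefore an isolated point of the subset of $W\times W$ defined by $b=b'$, which violates presmoothness.
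\end{remark}

\section{Zariski structure}

Let $M$ be a finite cover with a system of places $\cP$ over $U$. Put
\[
\hX=(E\times\cP)/G ,
\]
and write $p(e)$ for the class of $(e,p)$. Thus
\begin{equation}\label{eq:class}
p(e)=q(e')\iff ge'=e\text{ and }gq=p\text{ for some }g\in G .
\end{equation}
Define $\pi\colon\hX\to C$ by $\pi(p(e))=p(\pi e)$. Fix $\xi$ and $p$ with $p(\xi)=a$. Since $G$ is transitive on such pairs, $e\mapsto p(e)$ maps $X_\xi$ onto $\hX_a$. So the fibres are finite and nonempty. For $a\in U$, evaluating the lifts gives a map $\hX_a\to X_a$ whose composite with $X_\xi\to\hX_a$ is bijective. We may therefore identify $\hX$ with $X$ over $U$, and the two meanings of $p(e)$ agree. By (P3), for tuples from $E$,
\begin{equation}\label{eq:sep}
w\ne w'\ \Longrightarrow\ p(w)\ne p(w')\text{ for almost all }p .
\end{equation}

\subsection{Topology}

A \emph{chart} $(w,\eta)$ consists of a nonempty tuple $w$ from $E$ and a nonconstant point $\eta\in Y(\Omega)$ of a curve $Y$, such that $\pi(w)$ is rational over $K=\F(\eta)$ and $G_Kw=Aw$. Any $w$ has a chart: take a function field $K$ over which $\pi(w)$ is rational and $w$ has the fewest conjugates. Any larger function field also gives a chart. For $y\in Y$ put $w[y]=\{p(w):p(\eta)=y\}$. By transitivity of $G_K$,
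\begin{equation}\label{eq:fibre}
w[y]=p(Aw)\quad\text{for any one }p\text{ with }p(\eta)=y .
\end{equation}
The chart $(gw,g\eta)$ gives the same sets for any $g\in G$.

\begin{definition}
A \emph{basic set} is, up to a permutation of coordinates, a set
\[
B=\{c\}\times\bigcup_{y\in V}w_1[y_1]\times\dots\times w_r[y_r],
\]
where $c$ is a tuple from $\hX$, $r\ge0$, the $(w_j,\eta_j)$ are charts on curves $Y_j$, and $V\subseteq Y_1\times\dots\times Y_r$ is closed and irreducible. It is \emph{reduced} if $V$ projects onto each $Y_j$ and each $Y_j\times Y_l$ with $j\ne l$. A \emph{closed set} is a finite union of basic sets.
\end{definition}

The set $\pi(B)$ is the image of $V$ under a finite morphism. So $\delta(B)=\dim V=\dim\pi(B)$ depends only on $B$. By \eqref{eq:fibre}, we may replace $Y_j$ by a finite cover, and $V$ by a component of its preimage that maps onto it, without changing $B$. Products of basic sets are basic. So are their projections, since the $Y_j$ are projective.

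\begin{lemma}\label{lem:red}
A basic set is a finite union of reduced basic sets with the same $\delta$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $y_1$ is constant on $V$, move the finitely many points of $w_1[y_1]$ into $c$, one at a time. Suppose that no coordinate is constant and that the image of $V$ in $Y_1\times Y_2$ is a curve. After conjugating the second chart, this curve is the locus of $(\eta_1,\eta_2)$. Choose $\eta\in Y(\Omega)$ with $\F(\eta)\supseteq\F(\eta_1,\eta_2)$, such that $((w_1,w'),\eta)$ is a chart for every $w'\in Aw_2$. If $y\in Y$ has image $(y_1,y_2)$, then \eqref{eq:fibre} gives
\[
w_1[y_1]\times w_2[y_2]=\bigcup_{w'\in Aw_2}(w_1,w')[y].
\]
Replacing $V$ by a component of its preimage in $Y\times Y_3\times\dots\times Y_r$ that maps onto it, we reduce $r$.
\end{proof}

\begin{lemma}\label{lem:diag}
The intersection of a basic set $B$ with a diagonal is a finite union of basic sets with $\delta\ge\delta(B)-1$.
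\end{lemma}

\begin{proof}
There is nothing to prove if the two coordinates both belong to $c$, or correspond to equal entries of the same $w_j$. Suppose that they correspond to distinct entries of $w_1$, or to an entry of $w_1$ and an entry of $c$. Then the equation confines $y_1$ to a finite set, by \eqref{eq:sep} in the first case and by applying $\pi$ in the second. The intersection is the union of the basic sets obtained by fixing such a value of $y_1$, a point of $w_1[y_1]$ satisfying the equation, and a component of the corresponding fibre of $V$. These components have dimension at least $\dim V-1$.

Finally, suppose that the coordinates correspond to an entry $e$ of $w_1$ and an entry $e'$ of $w_2$. The set $\Sigma=\{(gw_2,g\eta_2):ge'=e\}$ is finite, since $w_2$ and $\eta_2$ are algebraic over $M\cup\{e'\}$. By \eqref{eq:class}, the intersection is the union over $(w',\eta')\in\Sigma$ of the sets
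\[
\{(c,p(w_1),p(w'),p_3(w_3),\dots):(p(\eta_1),p(\eta'),p_3(\eta_3),\dots)\in V\}.
\]
Choose a chart $((w_1,w'),\eta)$ on a curve $Y$, with $\F(\eta)\supseteq\F(\eta_1,\eta')$. The displayed set is the union of the basic sets given by the components of the preimage of $V$ under
\[
Y\times Y_3\times\dots\times Y_r\longrightarrow Y_1\times Y_2\times\dots\times Y_r .
\]
The source is irreducible of dimension $r-1$ and the target is smooth of dimension $r$. So each component has dimension at least $\dim V-1$.
\end{proof}

\begin{lemma}\label{lem:irr}
If $B$ is reduced, $B'\subseteq B$ is basic and $\delta(B')=\delta(B)$, then $B'=B$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:red} we may assume that $B'$ is reduced. We have $\pi(B')=\pi(B)$. For a reduced set, the coordinates of $c$ are those constant on $\pi(B)$. Two other coordinates belong to the same $w_j$ exactly when they project $\pi(B)$ to a curve. So $B'$ has the same tuple $c$, and charts $(w'_j,\eta'_j)$ occupying the same coordinates as the $(w_j,\eta_j)$. Let $V'\subseteq\prod Y'_j$ be its variety.

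Let $\Sigma_j$ be the finite set of pairs $(gw_j,g\eta_j)$ for which $gw_j$ and $w'_j$ have the same first entry. Enlarge $\F(\eta'_j)$ so that all these points $g\eta_j$ are rational over it. Take $y'\in V'$ and $p_j$ with $p_j(\eta'_j)=y'_j$. As $B'\subseteq B$, there are $q_j$ with $p_j(w'_j)=q_j(w_j)$ and $(q_j(\eta_j))_j\in V$. Applying \eqref{eq:class} to the first entries gives $g_j$ with $p_j=g_jq_j$ and $(g_jw_j,g_j\eta_j)\in\Sigma_j$. Thus $p_j(w'_j)=p_j(g_jw_j)$. By \eqref{eq:sep}, $g_jw_j=w'_j$ unless $y'_j$ lies in a fixed finite set.

Let $\psi_j\colon Y'_j\to Y_j$ be the morphism with $\psi_j(\eta'_j)=g_j\eta_j$, so that $\psi_j(y'_j)=q_j(\eta_j)$. There are finitely many possibilities for $\psi=(\psi_j)_j$, and we have shown that the sets $\psi^{-1}V$ with all $g_jw_j=w'_j$ cover a dense open subset of $V'$. So one such $\psi$ maps $V'$ into $V$. It maps $V'$ onto $V$, being finite. By \eqref{eq:fibre}, $w'_j[y]=w_j[\psi_jy]$ for every $y\in Y'_j$. Hence $B'=B$.
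\end{proof}

\subsection{The criterion}

\begin{proposition}\label{prop:zar}
The closed sets make $\hX$ a complete Zariski geometry. Its constructible sets are definable in $M$. They include the preimages of constructible subsets of $C^n$ and, up to finitely many points, all one-dimensional definable subsets of $X^n$.
\end{proposition}

\begin{proof}
Points, diagonals and the sets $\hX^n$ are basic. Closed sets are stable under products, projections and, by Lemma~\ref{lem:diag}, intersection with diagonals. They are therefore stable under finite intersections, and (Z0), (Z1) and completeness hold.

By Lemmas~\ref{lem:red} and~\ref{lem:irr}, a proper closed subset of a reduced set is a finite union of reduced sets with smaller $\delta$. So the topologies are Noetherian, the irreducible closed sets are the reduced ones, and $\dim B\le\delta(B)$. If $\delta(B)>0$, fixing the value of a nonconstant coordinate gives a proper closed subset containing a reduced set with $\delta\ge\delta(B)-1$, by Lemma~\ref{lem:diag}. By induction $\dim B=\delta(B)$, and Lemma~\ref{lem:diag} now gives (Z3).

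The set $\hX$ is reduced, hence irreducible. Consider a fibre of a basic set $B\subseteq\hX^n\times\hX$. The sets $w_j[y]$ have bounded size, and fixing a coordinate belonging to $w_j$ leaves boundedly many values for $y_j$. So the fibre has bounded size unless the last coordinate forms a whole tuple $w_r$. In that case $y_r$ ranges over boundedly many fibres of the projection of $V$ that forgets $y_r$. Each of these has bounded size or equals $Y_r$, and in the latter case the fibre of $B$ is $\hX$. This proves (Z2).

Let $(w,\eta)$ be a chart and let $W$ be a strongly minimal $M$-definable set containing $(w,\eta)$. The fibre of $W$ over $\eta$ is $G_Kw=Aw$. So all but finitely many fibres $W(y)$ have $|Aw|$ points. By (P3) and \eqref{eq:sep}, all but finitely many $w[y]$ lie in $W(y)$ and have $|Aw|$ points. Thus $\{(z,y):z\in w[y]\}$ differs from $W$ by a finite set, and all basic sets are definable in $M$. Conversely, a strongly minimal definable subset of $X^n$ has a generic point in $M_\Omega$, and the same argument shows that it is basic up to a finite set. Preimages of closed subsets of $C^n$ are closed, as one sees by taking each $w_j$ of length one.
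\end{proof}

\begin{theorem}\label{thm:main}
Let $M=(\F,X,\pi,\dots)$ be a finite cover generated by curves. The following are equivalent:
\begin{enumerate}
\item $M$ is interpretable in a Zariski geometry;
\item $M$ has a system of places;
\item after finitely many points are added and removed, $X$ carries a complete Zariski geometry whose constructible sets are exactly the sets definable in $M$.
\end{enumerate}
The implication from 1 to 2 holds for every finite cover.
\end{theorem}

\begin{proof}
Proposition~\ref{prop:nec} shows that 1 implies 2. A nonconstant rational function on $C$ presents $\F$, up to a finite set, as a quotient of $X$ by an equivalence relation with finite classes, pulled back from $C$. So 3 implies 1. Under this presentation the field operations and $\pi$ become preimages of constructible sets, and one-dimensional relations become one-dimensional relations on $X$. If 2 holds, all these are constructible in $\hX$ by Proposition~\ref{prop:zar}. Since $\hX$ eliminates quantifiers, 3 follows.
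\end{proof}

Propositions~\ref{prop:Z} and~\ref{prop:zar} also apply without the hypothesis on curves.

\begin{corollary}
Up to finitely many points, every ample Zariski geometry is an expansion of a complete Zariski geometry of the form $\hX$ with the same one-dimensional definable sets.
\end{corollary}

\subsection{Ladder covers}

Call a structure \emph{classical} if it is interpretable in an algebraically closed field.

\begin{theorem}\label{thm:ladder}
Let $L$ be a ladder cover of weight $f$.
\begin{enumerate}
\item If \eqref{eq:div} has a solution $(S,D)$, then $L$ is a complete Zariski geometry once its fibres over $S\cup\supp D$ are changed. Otherwise $L$ is not interpretable in any Zariski geometry.
\item If $L$ is classical, then $f=\lambda^N(\varphi\circ\alpha)/(\varphi\circ\beta)$ for some rational functions $\varphi$ on $C$ and $\lambda$ on $Y$. The converse holds if deleting finitely many edges makes the constant graph a forest.
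\end{enumerate}
\end{theorem}

\begin{proof}
Part 1 follows from Lemma~\ref{lem:ladder}, Proposition~\ref{prop:div} and Theorem~\ref{thm:main}.

Suppose that $L$ is classical. By Poizat's theorem we may take the ambient field to be $\F$, so $\Aut(\Omega/\F)$ acts on the structure $M_\Omega$. The stabilizer of a nonconstant $\xi$ acts on $L_\xi$ by the Kummer character of some $\varphi(\xi)$. By transitivity the same $\varphi$ serves for all $\xi$. Comparing the actions on $e$, $e'$ and $\langle e,e'\rangle_\eta$ gives the formula for $f$.

Conversely, the formula gives a classical ladder cover of weight $f$. Away from finitely many fibres it is $\{(x,r):r^N=\varphi(x)\}$, with pairing $\lambda(y)r/r'$. Under the hypothesis on the graph, any two ladder covers of weight $f$ are isomorphic once the pairings at finitely many edges are discarded: choose the isomorphism at one vertex of each component and propagate it.
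\end{proof}

\begin{corollary}\label{cor:aut}
Let $Y=C$, let $\alpha$ be the identity, and let $\beta=\sigma$ be an automorphism of infinite order. The weight $f$ gives a Zariski geometry, up to finitely many points, if and only if
\[
\sum_{a\in O}\ord_af\equiv0\pmod N\quad\text{for every infinite $\sigma$-orbit }O .
\]
The group of such weights modulo classical weights is trivial for $\sigma(x)=x+1$. It is cyclic of order $N$, generated by $x$, for $\sigma(x)=qx$. It has order $N^3$ for a translation of an elliptic curve.
\end{corollary}

\begin{proof}
Up to conjugacy these are the only possibilities for $\sigma$, and each has finitely many periodic points. Take these as $S$. The converse in Theorem~\ref{thm:ladder}(2) applies. Congruence \eqref{eq:div} reads $\ord_af\equiv D(a)-D(\sigma a)$, which forces the orbit sums to vanish. If they vanish, $D(a)=\sum_{n\ge0}\ord_{\sigma^na}f$ has finite support modulo $N$ and is a solution.

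On $\PP^1$ choose $\varphi$ with divisor $D$ outside $S$. The divisor of $f\cdot(\varphi\circ\sigma)/\varphi$ is then divisible by $N$ outside $S$. Modulo $N$-th powers, this function is $1$ in the first case and a power of $x$ in the second. In the second case, classical weights have order divisible by $N$ at $0$.

On an elliptic curve, $D$ is unique modulo $N$, so $\deg D\in\Z/N\Z$ is an invariant of $f$ that vanishes on classical weights. As $\Pic^0C$ is $N$-divisible, a divisor is principal modulo $N$ exactly when its degree is divisible by $N$. Hence the invariant takes every value, and its kernel is represented by functions with divisor divisible by $N$. Modulo $N$-th powers these form the group $(\Pic C)[N]$, of order $N^2$. If such a function is $\lambda^N\varphi/(\varphi\circ\sigma)$, then $\dv\varphi\equiv0$ by uniqueness of $D$. It is then an $N$-th power, because translations act trivially on $\Pic^0C$.
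\end{proof}

For an affine map $\sigma$ of infinite order and a polynomial $P\ne0$, the generalized Weyl algebra \cite{Bav} has generators $x,\an,\ad$ and relations
\[
x\ad=\ad\sigma(x),\qquad\an x=\sigma(x)\an,\qquad\an\ad=P(x),\qquad\ad\an=P(\sigma^{-1}x).
\]
For even $N$, the construction of \cite{SSZ} with $b^2=P(x)$ gives the ladder cover of weight $P^{N/2}$. Corollary~\ref{cor:aut} yields the following.

\begin{corollary}
This cover is a Zariski geometry, up to finitely many points, if and only if every infinite $\sigma$-orbit contains an even number of roots of $P$, counted with multiplicity. It is then non-classical if and only if $\sigma$ fixes a root of $P$ of odd multiplicity.
\end{corollary}

The case $P=x$, $\sigma(x)=x+1$ is the oscillator. The case $P=x$, $\sigma(x)=qx$, with $q$ not a root of unity, is the quantum plane $\an\ad=q\,\ad\an$. It gives a complete non-classical Zariski geometry.

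\begin{corollary}
In characteristic $0$, for every $N\ge2$ there is a complete non-classical Zariski geometry covering $\PP^1$, with $N$ points over each $a\in\F$ and one point over $\infty$.
\end{corollary}

\begin{proof}
The maps $\sigma_1(x)=x+2$ and $\sigma_2(x)=x/(2x+1)$ are free generators of Sanov's group, which has no finite orbit on $\PP^1$. Let $Y$ be the disjoint union of their graphs, with weights $1$ and $2x+1$. Then \eqref{eq:div} holds with $S=\emptyset$ and $D=-(\infty)$. If $v(\xi)=\infty$, the stabilizer of $\xi$ and a frame over $v$ maps onto the inertia group. It acts on $L_\xi$ as it does on the $N$-th roots of $\varphi_\infty(\xi)$, hence transitively. By \eqref{eq:class}, $\hX_\infty$ is a single point.

If the cover were classical, Theorem~\ref{thm:ladder}(2) would give $\varphi$ with $D-\dv\varphi$ invariant modulo $N$ under both $\sigma_i$. Having finite support, this divisor would vanish modulo $N$. But its degree is $-1$.
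\end{proof}

\subsection{A geometry not generated by curves}

\begin{proposition}
In characteristic $0$ there is a complete ample Zariski geometry that is a double cover of $\PP^1$ and is not generated by curves.
\end{proposition}

\begin{proof}
Let $X=\PP^1\times\Z/2\Z$, and let $V\subset(\PP^1)^4$ be the closure of the image of
\[
(x,y)\mapsto\bigl(xy,\ x^2-y^2,\ x(x+y),\ y(x-y)\bigr).
\]
Put $R=\{(u_i,\epsilon_i)_{i\le4}:u\in V,\ \sum\epsilon_i=0\}$. Declare closed the sets that are positively existentially definable, with parameters, from $R$, the involution $\epsilon\mapsto\epsilon+1$, and the preimages of Zariski closed sets.

Every closed set is a finite union of closed sets $T\times\Lambda$, where $T$ is an irreducible variety and $\Lambda$ is a coset in $(\Z/2\Z)^n$. Translates of closed sets by $(\Z/2\Z)^n$ are closed. So for each $T$ there is a least subgroup $\Lambda_T$ with $T\times\Lambda_T$ closed, and the irreducible closed sets are the translates of these. They have dimension $\dim T$. The axioms and completeness now follow from those for $\PP^1$, once we know that $X$ is irreducible. The geometry is ample because it interprets $\F$.

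Take an algebraically closed field $\F^*$ containing independent transcendentals $x_0,y_0$ over $\F$, with a valuation trivial on $\F$ such that $\val(x_0y_0)\ne0$. Define $c\colon\PP^1(\F^*)\to\Z/2\Z$ by setting $c(u)=1$ exactly when $\val u=\val(x_0y_0)$. For any $x,y\in\F^*$, at most one of $x,y,x+y,x-y$ has valuation above the minimum of the four. Therefore
\[
\{\val xy,\ \val(x^2-y^2)\}=\{\val x(x+y),\ \val y(x-y)\}
\]
as multisets, and $\sum c(u_i)=0$ on the image of the map above. The same holds on $V(\F^*)$, since in the valuation topology the image is dense and $c$ is locally constant. Thus $(u,\epsilon)\mapsto(u,\epsilon+c(u))$ is an automorphism over $X$ of the elementary extension $\PP^1(\F^*)\times\Z/2\Z$. It does not preserve $\PP^1\times\{0\}$, so $X$ is irreducible.

Let $c'$ agree with $c$ on the algebraic closure of $\F(x_0y_0)$ and vanish elsewhere. On any subfield of transcendence degree one over $\F$, it agrees with $c$ or with $0$. So the map defined by $c'$ preserves the field, the projection and every one-dimensional definable relation. It does not preserve $R$, because at the point of $V$ given by $(x_0,y_0)$ only the first coordinate is algebraic over $\F(x_0y_0)$.
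\end{proof}

\begin{thebibliography}{99}

\bibitem{Bav} V.~Bavula. Generalized Weyl algebras and their representations. \emph{St. Petersburg Math. J.}, 4:71--92, 1993.

\bibitem{CH} B.~Castle and A.~Hasson. Very ampleness in strongly minimal sets. arXiv:2212.03774.

\bibitem{HZ0} E.~Hrushovski and B.~Zilber. Zariski geometries. \emph{Bull. Amer. Math. Soc.}, 28:315--323, 1993.

\bibitem{HZ} E.~Hrushovski and B.~Zilber. Zariski geometries. \emph{J. Amer. Math. Soc.}, 9:1--56, 1996.

\bibitem{Pil} A.~Pillay. Model theory of algebraically closed fields. In E.~Bouscaren, editor, \emph{Model Theory and Algebraic Geometry}, Lecture Notes in Math. 1696. Springer.

\bibitem{Poi} B.~Poizat. \emph{Stable Groups}. Math. Surveys and Monographs 87. Amer. Math. Soc., 2001.

\bibitem{Sol} V.~Solanki. Equivariant Zariski structures. arXiv:1110.4964.

\bibitem{SSZ} V.~Solanki, D.~Sustretov and B.~Zilber. Quantum harmonic oscillator as a Zariski geometry. arXiv:0909.4415.

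\bibitem{Sus1} D.~Sustretov. \emph{Non-algebraic Zariski geometries}. D.Phil. thesis, University of Oxford, 2012.

\bibitem{Sus2} D.~Sustretov. Elimination of generalised imaginaries and Galois cohomology. arXiv:1312.2273.

\bibitem{Zlim} B.~Zilber. Non-commutative Zariski geometries and their classical limit. arXiv:0707.0780.

\bibitem{Zq} B.~Zilber. A class of quantum Zariski geometries. In \emph{Model Theory with Applications to Algebra and Analysis}. Cambridge University Press, 2008.

\end{thebibliography}

\end{document}
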